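\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\SO}{\mathbf{SO}}
\newcommand{\Aff}{\operatorname{Aff}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\renewcommand{\theenumi}{\roman{enumi}}

\begin{document}

\title[Isometric homotopy and curved flats]{Smooth isometric homotopy in codimension two and curved flats}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

A hypersurface $g:M^n\to\R^{n+1}$ with at least three nonzero principal curvatures is rigid. One more ambient dimension destroys this, since $g$ can be followed by any isometric immersion of $\R^{n+1}$ into $\R^{n+2}$. Two old questions arise. Can every isometric immersion $f:M\to\R^{n+2}$ be bent back to $g$? And is $f$ a composition of the kind just described? For the round sphere they were studied by Henke \cite{Hen}, Erbacher \cite{Erb} and Whitt \cite{Whi}. If $n\ge4$, then $f$ is a composition near each non-umbilic point, but an example of Henke shows that this can fail locally at an umbilic. The later theory of compositions \cite{DT,FG} covers higher codimension. It avoids such points by regularity hypotheses or by passing to an open dense set.

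The best homotopy theorem known to us is due to Moore \cite{Moo85}. If $M$ is simply connected and positively curved and $n\ge4$, then each $C^\infty$ isometric immersion into $\R^{n+2}$ is $C^{2n-4}$ homotopic, through isometric immersions, to one lying in a hyperplane. Because of the loss of derivatives, this does not decide whether the space of smooth isometric immersions is connected. Moore also studied the extension of isometric immersions of the round sphere over the ball, in codimension at most $n-2$ \cite{Moo96}.

Here we solve the homotopy problem in the $C^\infty$ category. The space of smooth isometric immersions $M\to\R^{n+2}$ is homeomorphic to the product of the group of proper motions with a cone. It is therefore homotopy equivalent to $\SO(n+2)$, and any two of its elements are joined by a smooth isometric homotopy (Theorem~\ref{thm:hom}). We also answer the composition question for ovaloids of dimension $n\ge5$: every smooth isometric immersion into $\R^{n+2}$ extends to an isometric immersion of the enclosed body that is smooth up to the boundary (Theorem~\ref{thm:ext}). Neither result restricts the set of umbilics.

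Throughout, smooth means $C^\infty$, and spaces of maps carry the compact-open $C^\infty$ topology. An \emph{ovaloid} is the smooth boundary of a compact convex body, with definite second fundamental form. We fix a connected, simply connected $M^n$ and a smooth isometric immersion $g:M\to\R^{n+1}$, with unit normal $\nu$ and second fundamental form $A$. For an ovaloid, $g$ is the inclusion and $\nu$ points inward. We assume that either
\begin{enumerate}
\item $A$ has rank at least $4$ at every point, or
\item $n=3$ and $M$ is an ovaloid.
\end{enumerate}
Moore's hypotheses imply (i).

The deformation comes from the idea of Ferus and Pedit \cite{FP}. They insert a parameter into the Maurer--Cartan form of a frame so that the structure equations hold for all its values. Their construction needs constant curvature and a flat normal bundle, and we have neither. However, if the frame of $f$ is measured against that of $g$, only an off-diagonal block survives. This block is a curved flat in the sense of \cite{FPcf} and can be scaled freely. The real difficulty is that the frame is defined by a multiple eigenvalue and has no obvious reason to be smooth. We overcome it with a theorem of Joris \cite{Jor} on powers of functions.

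We first construct the frame, using Moore's flat bilinear forms \cite{Moo77}. The associated family then gives the homotopy theorem. In the last section the same zero curvature equations are solved on the convex body.

\section{The distinguished normal field}

Let $f:M\to\R^{n+2}$ be a smooth isometric immersion with second fundamental form $\alpha$. We look for an orthonormal basis $\xi,\eta$ of each normal plane such that
\begin{equation}\label{eq:split}
\alpha=A\,\xi+\gamma\,\eta,\qquad \operatorname{rank}\gamma\le1 .
\end{equation}
The vector $\xi$ is unique if it exists, since $A$ is not a sum of two forms of rank at most one. The following pointwise statement goes back to \cite{Moo77,DT}.

\begin{lem}\label{lem:alg}
At each point either \eqref{eq:split} holds, or we are in case {\rm(ii)} and $|\alpha(X,X)|<A(X,X)$ for some $X$.
\end{lem}

\begin{proof}
Let $\beta=(\alpha,A)$, with values in the normal plane plus a timelike line. By the two Gauss equations, $Q(X,Y,Z,V)=\la\beta(X,Y),\beta(Z,V)\ra$ is totally symmetric. Choose $X$ so that $\beta(X,\cdot)$ has maximal rank, and let $\mathcal U$ be its image and $\mathcal N$ its kernel. For $Z\in\mathcal N$ and any $Y$ we have $\beta(Y,Z)\in\mathcal U$, as otherwise $\beta(X+tY,\cdot)$ would have larger rank for small $t\neq0$. The symmetry of $Q$ gives $\beta(Y,Z)\perp\mathcal U$.

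Suppose $\mathcal N\ne0$. In case (i) this is automatic, since $\dim\mathcal N\ge n-3$. In both cases $A(Z,\cdot)\ne0$ for some $Z\in\mathcal N$. Hence $\mathcal U\cap\mathcal U^\perp$ is a null line, spanned by $(\xi,1)$ with $|\xi|=1$, and $\dim\mathcal N\ge n-2$. Put $B=\la\alpha,\xi\ra-A$. For $Z\in\mathcal N$ we have $\beta(\cdot,Z)=A(\cdot,Z)(\xi,1)$, so
\[
B(Z,\cdot)=0,\qquad Q(Y,Z,V,V')=A(Y,Z)B(V,V').
\]
By symmetry, $B$ is a multiple of $A(Z,\cdot)^2$ whenever $A(Z,\cdot)\neq0$. In case (i) there are two independent such linear forms, and in case (ii) we have $A(Z,Z)\ne0$. Either way $B=0$. The Gauss equations now say that the other component $\gamma$ of $\alpha$ has rank at most one.

If $\mathcal N=0$, we are in case (ii) and $\beta(X,\cdot)$ is bijective. Define a commutative product by $\beta(X,Y*Z)=\beta(Y,Z)$. Then
\[
Q(X,(Y*Z)*V,X,V')=Q(Y,Z,V,V'),
\]
so the product is associative. As $A(Y*Z,V)=A(X,Y*Z*V)$, the multiplication operators commute and are self-adjoint for $A$. A common eigenbasis $E_i$ satisfies $\beta(E_i,E_j)=0$ for $i\ne j$. The vectors $\beta(E_i,E_i)$ then form an orthogonal basis, and one of them is timelike.
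\end{proof}

The second alternative is excluded by a variant of the classical argument with an outer touching sphere.

\begin{lem}\label{lem:chord}
In case {\rm(ii)}, $|\alpha(X,X)|\ge A(X,X)$ for all $X$. Hence \eqref{eq:split} holds everywhere.
\end{lem}

\begin{proof}
It suffices to prove $|f(x)-f(y)|\le|x-y|$. Indeed, an arc of length $s$ and initial curvature $\kappa$ has squared chord $s^2-\kappa^2s^4/12+O(s^5)$, and we apply this to geodesics. Fix $y$. The quotient
\[
\frac{|f(x)-f(y)|^2-|x-y|^2}{2\la x-y,\nu(y)\ra}
\]
tends to $0$ as $x\to y$. Suppose it has a positive maximum $t$, attained at $x\ne y$, and put $b=y-t\nu(y)$. Then $|f(\cdot)-f(y)|^2-|\cdot-\,b|^2$ attains its maximum $-t^2$ at $x$. Thus $p=f(x)-f(y)$ and $x-b$ have corresponding tangential parts at $x$, and $a=\la b-x,\nu(x)\ra$ satisfies $a^2=|p^\perp|^2+t^2$. By convexity,
\[
a=\la y-x,\nu(x)\ra-t\la\nu(y),\nu(x)\ra>-t,
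\]
so $a>|p^\perp|$. The second derivative test gives $\la\alpha,p\ra+aA\le0$. But in either alternative of Lemma~\ref{lem:alg} there is an $X\ne0$ with $|\alpha(X,X)|\le A(X,X)$, a contradiction.
\end{proof}

We use the following theorem of Joris \cite{Jor}; see also \cite{DKP}. \emph{If $s$ is a real or complex function on a manifold and $s^2$, $s^3$ are smooth, then $s$ is smooth.} It has a version for sequences.

\begin{lem}\label{lem:joris}
Let $s_j,s$ be real functions whose squares and cubes are smooth. If $s_j^2\to s^2$ and $s_j^3\to s^3$ in $C^\infty$, then $s_j\to s$ in $C^\infty$.
\end{lem}

\begin{proof}
Locally uniform convergence is clear, so it is enough to bound the derivatives. Suppose that $D^ks_j(x_j)$ is unbounded, with $x_j$ in a compact subset of a chart. Choose small disjoint balls in $\R^n$ converging to $0$, with centres $y_i$. Let $\chi_i$ be supported in the $i$-th ball and equal to $1$ near $y_i$, and let $\epsilon_i>0$ satisfy $\epsilon_i\|\chi_i\|_{C^i}\le2^{-i}$. After passing to a subsequence, $\epsilon_i|D^ks_i(x_i)|\to\infty$. The function $\sum_i\epsilon_i\chi_i\,s_i(\cdot-y_i+x_i)$ has smooth square and cube, because the corresponding series converge in every $C^m$. It is therefore smooth. This contradicts the growth of its $k$-th derivative at the points $y_i$.
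\end{proof}

\begin{cor}\label{cor:xi}
The field $\xi$ is smooth and depends continuously on $f$.
\end{cor}

\begin{proof}
Locally, choose a smooth subbundle of $TM$ of rank $3$ on which $A$ is nondegenerate. For $e\in\R^{n+2}$ define an endomorphism $S$ of it by $A(SX,Y)=\la\alpha(X,Y),e\ra$. Then $S$ is smooth and depends continuously on $f$. By \eqref{eq:split}, $S=\la\xi,e\ra I+\sigma$ with $\sigma$ of rank at most one. With $s=\tr\sigma$, the trace-free part $S_0$ of $S$ has eigenvalues $2s/3,-s/3,-s/3$. Hence
\[
s^2=\tfrac32\tr S_0^2,\qquad s^3=\tfrac92\tr S_0^3,\qquad
\la\xi,e\ra=\tfrac13(\tr S-s).
\]
Now apply Joris' theorem and Lemma~\ref{lem:joris}.
\end{proof}

\section{Associated family and isometric homotopy}

Define linear isometries $L_x:\R^{n+1}\to\R^{n+2}$ by $L\circ dg=df$ and $L\nu=\xi$. Choose the sign of $\eta$ so that $F=(L,\eta)$ takes values in $\SO(n+2)$. By Corollary~\ref{cor:xi} this frame is smooth. Since $\xi$ and $\nu$ have the same shape operator, $L$ carries the trivial connection of $\R^{n+1}$ to the induced connection of $df(TM)\oplus\R\xi$. That is, $L^TdL=0$, and so
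\begin{equation}\label{eq:frame}
F^{-1}dF=\Omega_\varphi=\begin{pmatrix}0&-\varphi\\ \varphi^T&0\end{pmatrix},
\qquad df=F\begin{pmatrix}dg\\0\end{pmatrix}
\end{equation}
for a smooth $\R^{n+1}$-valued $1$-form $\varphi$.

\begin{lem}\label{lem:MC}
For an $\R^{n+1}$-valued $1$-form $\varphi$ the following are equivalent:
\begin{itemize}
\item[(a)] the system \eqref{eq:frame} has a solution $(F,f)$;
\item[(b)] it has a solution with $\lambda\varphi$ in place of $\varphi$, for every $\lambda\in\R$;
\item[(c)] the form $\varphi$ satisfies
\begin{equation}\label{eq:flat}
d\varphi=0,\qquad\varphi\wedge\varphi^T=0,\qquad\varphi^T\wedge dg=0 .
\end{equation}
\end{itemize}
The solution is unique up to a proper motion, and $f$ induces the same metric as $g$.
\end{lem}

\begin{proof}
We have
\[
d\Omega_{\lambda\varphi}+\Omega_{\lambda\varphi}\wedge\Omega_{\lambda\varphi}
=\begin{pmatrix}-\lambda^2\varphi\wedge\varphi^T&-\lambda\,d\varphi\\ \lambda\,d\varphi^T&0\end{pmatrix}.
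\]
If this vanishes, $F$ exists because $M$ is simply connected. The form prescribed for $df$ is then closed exactly when $\lambda\,\varphi^T\wedge dg=0$. The remaining assertions are immediate.
\end{proof}

The second equation in \eqref{eq:flat} says that $\varphi$ has rank at most one. The lemma does not use the dimension of $M$, and it holds for any immersion $g$ of a simply connected manifold with or without boundary.

Let $\mathcal C$ be the set of smooth solutions of \eqref{eq:flat}. It is invariant under multiplication by real numbers. Fix $x_0\in M$, and let $f_\varphi$ be the solution of \eqref{eq:frame} with $F(x_0)=I$ and $f(x_0)=(g(x_0),0)$.

\begin{thm}\label{thm:hom}
Assume {\rm(i)} or {\rm(ii)}. Let $\mathcal I$ be the space of smooth isometric immersions $M\to\R^{n+2}$, and let $\mathcal G$ be the group of proper motions of $\R^{n+2}$. Then
\[
\mathcal G\times\mathcal C\to\mathcal I,\qquad(T,\varphi)\mapsto T\circ f_\varphi,
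\]
is a homeomorphism. The associated family $f^\lambda=T\circ f_{\lambda\varphi}$ is smooth on $\R\times M$. For $0\le\lambda\le1$ it gives a strong deformation retraction of $\mathcal I$ onto the set of immersions congruent to $(g,0)$. In particular $\mathcal I$ is homotopy equivalent to $\SO(n+2)$, and any two of its elements are smoothly homotopic through isometric immersions.
\end{thm}

\begin{proof}
The map is onto by \eqref{eq:frame} and Lemma~\ref{lem:MC}. If $F=(L,\eta)$ is the frame used to define $T\circ f_\varphi$, the second fundamental form of this immersion is $A\,L\nu+\la\varphi,dg\ra\eta$, and $\la\varphi,dg\ra$ has rank at most one. The uniqueness of $\xi$ shows that $L\nu=\xi$. So the immersion determines $F$, and hence $\varphi$ and $T$. It does so continuously by Corollary~\ref{cor:xi}. Continuity of the map itself, and smoothness in $\lambda$, follow from the dependence of solutions of linear differential equations on their coefficients. Finally, $f_0=(g,0)$ and $\mathcal G$ is connected.
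\end{proof}

\section{Integration over the convex body}

From now on $M=\partial K$ is an ovaloid and $n\ge5$. We shall extend a given $\varphi\in\mathcal C$ to a smooth solution of \eqref{eq:flat} on $K$, with the identity map in place of $g$.

Let $\Aff$ be the vector space of affine functions on $\R^{n+1}$. By \eqref{eq:flat}, the $\Aff$-valued form that sends $X\in T_xM$ to $\la\varphi(X),\cdot-x\ra$ is closed. It is thus the differential of a smooth map $P:M\to\Aff$, and
\begin{equation}\label{eq:P}
\operatorname{rank}dP\le1,\qquad(dP_xX)(x)=0 .
\end{equation}
Put $U=\{dP\ne0\}$. For $x\in U$ the image of $dP_x$ is spanned by an affine function $\ell$ vanishing at $x$. We call $D=K\cap\{\ell=0\}$ the \emph{leaf} of $x$. The first part of the next lemma is an instance of the completeness of nullity foliations \cite{Fer}.

\begin{lem}\label{lem:leaf}
Each leaf $D$ meets the interior of $K$ and is the leaf of all points of $\Sigma=D\cap M$. The map $P$ is constant on $\Sigma$, and distinct leaves are disjoint. Their union $E$ is open in $K$. Extended as a constant on each leaf, $P$ is smooth on $E$.

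Moreover, there is a space $N_D$ of directions tangent to $D$, of dimension at least $n-1$, such that $\sigma\mapsto D^kP(c+\sigma v)$ is a polynomial of degree at most $k$ for all $c\in D$, $v\in N_D$ and $k\ge0$.
\end{lem}

\begin{proof}
Near $x\in U$ write $P=\Gamma\circ t$, where $\Gamma$ is a regular curve and $t$ is a submersion with $t(x)=0$. By \eqref{eq:P},
\begin{equation}\label{eq:impl}
\Gamma'(t(z))(z)=0 .
\end{equation}
So the hypersurface $\{t=0\}$ of $M$ lies in the zero set of $\ell=\Gamma'(0)$. By strict convexity this hyperplane meets the interior of $K$. It is transverse to $M$, and $\Sigma$ is connected. Differentiating \eqref{eq:impl} gives, where $t=0$,
\begin{equation}\label{eq:dP}
\Gamma''(0)(z)\ne0,\qquad dP_z=-\frac{d\ell|_{T_zM}}{\Gamma''(0)(z)}\;\ell .
\end{equation}
Consider the points $z\in\Sigma$ near which $P=\Gamma\circ t$, with the same germ $\Gamma$ and some submersion $t$ vanishing at $z$. They form an open subset of $\Sigma$. By \eqref{eq:dP}, $dP$ is bounded away from zero on this subset, so its limit points lie in $U$. Near such a limit point $P$ factors through a regular curve, which must be a reparametrization of $\Gamma$. The subset is therefore closed, and equals $\Sigma$.

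The affine function $\Gamma''(0)$ has one sign on $\Sigma$, hence on its convex hull $D$. Thus \eqref{eq:impl} defines a smooth function $t$ near $D$ in $\R^{n+1}$, and $\Gamma\circ t$ extends $P$. Its level sets in $K$ are the neighbouring leaves. If two leaves meet, their intersection contains a point of $M$, and so they coincide.

Let $N_D$ be the common kernel of the linear parts of $\Gamma'(0)$ and $\Gamma''(0)$. At $z=c+\sigma v+h$, equation \eqref{eq:impl} reads
\[
\Gamma'(t)(c+h)+\sigma\,r(t)=0,\qquad r(t)=O(t^2).
\]
Solve this recursively for the Taylor series of $t$ in $h$. The term of order $k\geq1$ is a polynomial in $\sigma$ of degree at most $k-1$, and the last assertion follows.
\end{proof}

To control the normal derivatives of $P$ we need a more flexible form of Joris' theorem. Its proof is the conductor argument familiar from the theory of seminormal rings \cite{Swa}.

\begin{lem}\label{lem:semi}
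Let $V\subset\C^a\times\C$ be an algebraic cone, with coordinates $(z,w)$, whose projection $\pi$ to $\C^a$ is injective. Then $\pi(V)$ is closed and $|w|\le C|z|$ on $V$. If $(z,w)$ is a map from a manifold to $V$ and $z$ is smooth, then $w$ is smooth.
\end{lem}

\begin{proof}
Since $V\cap\{z=0\}=\{0\}$, the Nullstellensatz gives a homogeneous equation $w^m+a_1(z)w^{m-1}+\dots+a_m(z)=0$ on $V$. So $\pi$ is a finite map, and the first two assertions follow.

Let $B$ be the coordinate ring of $V$. Let $R\subset B$ be the subring of elements with smooth pull-back; it contains all polynomials in $z$. Consider the ideal $I=\{b\in B:bB\subset R\}$, which is contained in $R$. If $b^2\in I$ and $b'\in B$, then $(bb')^2$ and $(bb')^3$ lie in $R$, so $bb'\in R$ by Joris' theorem. Hence $I$ is radical.

If $R\ne B$, the zero set $Z$ of $I$ is not empty. Let $Z_1$ be an irreducible component. As $\pi$ is injective, $w$ is a rational function of $z$ on $Z_1$. Multiply its numerator and denominator by a polynomial in $z$ that vanishes on the other components but not on $Z_1$. We obtain polynomials $d(z),e(z)$ with $dw-e\in I$ and $d\not\equiv0$ on $Z_1$. Since $1,w,\dots,w^{m-1}$ generate $B$ over the polynomials in $z$, we get $d^mB\subset R$. Thus $d^m\in I$, a contradiction.
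\end{proof}

We call a map \emph{flat} at a point if all its derivatives of positive order vanish there.

\begin{lem}\label{lem:jets}
There is a smooth, compactly supported map $W:\R^{n+1}\to\Aff$ that has the same Taylor series as the extended map $P$ at every point of $U$. If $P:M\to\Aff$ is flat at $x\in M$, then so is $W$.
\end{lem}

\begin{proof}
Use normal coordinates $(x,\rho)$ near $M$, with $\rho>0$ inside $K$. Along $U$ expand $P\sim\sum_k\rho^kw_k(x)$. Here $w_0=P|_M$ is defined on all of $M$. We show by induction that $w_k$, for $k\ge1$, extends to a smooth map on $M$ that vanishes outside $\overline U$. We treat each real component separately.

The function $W_{k-1}=\sum_{j<k}\rho^jw_j$ is smooth near $M$. For $X\in T_xM$ let $q_x(X)$ be the coefficient of $s^{2k}$ in the Taylor series of $W_{k-1}(x+sX)$. This is a form of degree $2k$ in $X$. It depends smoothly on $x\in M$ and vanishes outside $\overline U$. If $x\in U$ and $X$ is tangent to $\Sigma$, then $P(x+sX)$ is constant for small $s$, while $\rho(x+sX)=-\frac12A(X,X)s^2+O(s^3)$. Hence
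\begin{equation}\label{eq:hyper}
q_x(X)+\bigl(-\tfrac12A(X,X)\bigr)^kw_k(x)=0\qquad\text{for }X\in T_x\Sigma .
\end{equation}
Work in a local frame that is orthonormal for $A$. Let $V$ be the set of pairs $(q,w)$, with $q$ a complex form of degree $2k$ and $w\in\C$, such that $q+(-\frac12\sum X_i^2)^kw$ vanishes on some hyperplane of $\C^n$. This is an algebraic cone, because the hyperplanes form a projective variety. Two hyperplanes meet in dimension at least $n-2>n/2$, so $\sum X_i^2$ does not vanish identically on their intersection. Thus $q$ determines $w$.

By \eqref{eq:hyper}, $q_x\in\pi(V)$ on the dense set $U\cup(M\setminus\overline U)$, and therefore everywhere. Lemma~\ref{lem:semi} gives the required extension. The bound $|w_k|\le C|q|$ shows, again by induction, that $w_k$ vanishes to infinite order wherever $w_0$ is flat. Borel's lemma now provides $W$.
\end{proof}

\begin{lem}\label{lem:whitney}
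There is a smooth map $\widetilde P:\R^{n+1}\to\Aff$ with the same derivatives as $P$ at every point of $E$.
\end{lem}

\begin{proof}
Let $c\in D$ and $c'\in D'$ be points of $E$, and put $\delta=|c-c'|$. Since $2(n-1)>n+1$, there is a unit vector $v\in N_D\cap N_{D'}$. Choose $s,s'\ge0$ maximal such that $x=c-sv$ and $x'=c'-s'v$ lie in $K$. Then $x,x'\in U$.

We first claim that $|s-s'|\le C\delta^{1/2}$. Suppose, say, that $s'\ge s$. Maximality of $s$ gives $\la v,\nu(x)\ra\ge0$. By uniform convexity there is a $\kappa>0$ with
\[
\kappa|x'-x|^2\le\la x'-x,\nu(x)\ra\le\delta ,
\]
and the claim follows.

Fix $m$ and put
\[
G(z)=\sum_{i=0}^m\frac{s^i}{i!}\,\partial_v^iW(z-sv).
\]
The derivatives of $G$ are bounded independently of $c$ and $c'$. By Lemmas~\ref{lem:leaf} and~\ref{lem:jets},
\begin{equation}\label{eq:transport}
D^jP(c)=\sum_{i=0}^m\frac{s^i}{i!}\,\partial_v^iD^jW(x)=D^jG(c),\qquad j\le m .
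\end{equation}
Likewise $p(\sigma)=D^jP(x'+\sigma v)$ is a polynomial of degree at most $m$, and it agrees with $D^jW(x'+\sigma v)$ to infinite order at $\sigma=0$. As $c'-sv=x'+(s'-s)v$, we get for every $l$
\[
D^jG(c')=\sum_{i=0}^m\frac{s^i}{i!}\,p^{(i)}(s'-s)+O(|s-s'|^{2l})=D^jP(c')+O(\delta^l).
\]
The constants depend only on $m$, $l$, $K$ and $W$. Taylor's formula for $G$ now yields
\[
\Bigl|D^jP(c')-\sum_{i\le m-j}\frac1{i!}D^{j+i}P(c)(c'-c)^i\Bigr|\le C_m\delta^{m-j+1}.
\]
Thus the derivatives of $P$ extend continuously to $\overline E$ and satisfy the same estimates there. Whitney's extension theorem \cite{Wh} gives $\widetilde P$.
\end{proof}

\begin{lem}\label{lem:gap}
The map $\widetilde P$ is flat at each boundary point of $\overline E$ in the interior of $K$.
\end{lem}

\begin{proof}
The boundary points touched by an open ball $B\subset K\setminus\overline E$ are dense among those in question. Let $z$ be such a point. It is a limit of points $c_i$ on leaves $D_i$. We may assume that the $D_i$ converge to a hyperplane section $D=K\cap\{y=0\}$, where $y$ is affine. As $D\subset\overline E$, the hyperplane is tangent to $B$, and we take $y>0$ on $B$. The map $P$ is constant on $\Sigma=D\cap M$. It suffices to show that $P|_M$ is flat at every point of $\Sigma$. For then so is $W$, and we pass to the limit in \eqref{eq:transport} with $c=c_i$.

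Suppose it is not. Then near $\Sigma$ in $M$ we can write $P=P(\Sigma)+y^kR$, with $k\ge1$, $R$ smooth, and $R(x)\ne0$ for some $x\in\Sigma$. Thus
\[
dP=y^{k-1}(kR\,dy+y\,dR).
\]
Apply \eqref{eq:P} and let $y\to0$. We find that the affine function $R(x')$ vanishes at $x'$ for $x'\in\Sigma$, and that the derivative of $R$ along $\Sigma$ is proportional to $R$ near $x$. So the line spanned by $R$ is constant near $x$ in $\Sigma$, and $R(x)$ vanishes on an open part of $\Sigma$. Hence $R(x)$ is a multiple of $y$.

It follows that the points $x'\in M$ near $x$ with $y(x')>0$ lie in $U$, and that their leaves $D'$ tend to $D$ as $x'\to x$. Such a leaf lies in $\{y\ge0\}$. Otherwise it would meet $D_i$, and so equal $D_i$, for all large $i$, which would force $D'=D$. Since $D'\ne D$, the function $y$ is positive on $D'\cap\operatorname{int}K$. Therefore $D'$ meets $B$ when $x'$ is close to $x$. This contradicts $B\cap\overline E=\emptyset$.
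\end{proof}

\begin{thm}\label{thm:ext}
Let $M=\partial K\subset\R^{n+1}$ be an ovaloid with $n\ge5$. Every smooth isometric immersion $f:M\to\R^{n+2}$ is the restriction of an isometric immersion $K\to\R^{n+2}$ that is smooth up to the boundary.
\end{thm}

\begin{proof}
By Theorem~\ref{thm:hom} we may assume $f=f_\varphi$. In the interior of $K$ define an $\Aff$-valued $1$-form $\Phi$ to be $d\widetilde P$ on $\overline E$ and $0$ elsewhere. By Lemma~\ref{lem:gap} it is smooth. All its derivatives are bounded, so it extends smoothly to the convex set $K$. On the dense set $E\cup(K\setminus\overline E)$, and hence everywhere, $\Phi$ is closed, has rank at most one, and satisfies $(\Phi_zv)(z)=0$. So $\Phi_z=\la\bar\varphi,\cdot-z\ra$, where $\bar\varphi$ solves \eqref{eq:flat} on $K$ with the identity map in place of $g$.

A limit of leaves is a hyperplane section or a single point of $M$, and in both cases its points on $M$ are limits of points of $U$. Thus $\overline E\cap M=\overline U$. Consequently $\bar\varphi$ pulls back to $\varphi$ on $U$ and on $M\setminus\overline U$, and so on all of $M$. Lemma~\ref{lem:MC} now gives a smooth isometric immersion $f_{\bar\varphi}:K\to\R^{n+2}$, normalized at $x_0$. By uniqueness its restriction to $M$ is $f_\varphi$.
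\end{proof}

\begin{rem}
(i) The solutions of \eqref{eq:flat} on $K$ are the differentials of gradients of smooth functions whose Hessian has rank at most one. For $n\ge5$, these functions therefore describe all smooth isometric immersions of the ovaloid into $\R^{n+2}$.

(ii) In dimension three the splitting \eqref{eq:split} needs a global hypothesis. For $k>1$ and $0<t<\pi/2$, the map
\[
(t,\theta_1,\theta_2)\mapsto\Bigl(\sqrt{1-k^{-2}}\;t,\ k^{-1}\cos t\,e^{ik\theta_1},\ k^{-1}\sin t\,e^{ik\theta_2}\Bigr)
\]
is a local isometric immersion of the unit $3$-sphere into $\R^5$. Its $t$-curves are geodesics whose images have curvature $1/k<1$, so \eqref{eq:split} fails everywhere.

(iii) Theorem~\ref{thm:hom} covers all ovaloids with $n\ge3$, but we have not proved Theorem~\ref{thm:ext} for $n=3,4$. In these dimensions two hyperplanes of $\C^n$ can meet in an isotropic subspace, and the proof of Lemma~\ref{lem:jets} breaks down.

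(iv) In higher codimension the normal directions orthogonal to $\xi$ carry a connection whose curvature is quadratic in $\varphi$. Unless it is flat, scaling $\varphi$ does not preserve the structure equations. We do not settle the smooth homotopy problem in that case.
\end{rem}

\end{document}
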